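# The signed sum of the orders of permutations: optimal exponents and secondary terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_n$ be the sum of $\operatorname{sgn}(\sigma)o(\sigma)$ over $S_n$, and let $V_n$ be the sum of the orders of the permutations of odd order. Singh proved that $D_n=-V_n(1+O(e^{-\delta\sqrt{n/\log n}}))$ with $\delta=0.07$. We determine the optimal exponent, which is about $0.262$, and the sign of the error. More generally, we expand $D_n$ into an infinite sequence of exponentially separated negative terms. We evaluate the logarithm of each term, and of the mean order of a permutation, with error $o(n^{1/4}\log^{3/4}n)$. For the mean order this improves Stong's error term by a power of $n$.

## 1. Introduction

Let $o(\sigma)$ be the order of a permutation $\sigma$. Put $s_n=\sqrt{n/\log n}$ and
$$T_n=\sum_{\sigma\in S_n}o(\sigma),\qquad D_n=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)o(\sigma),\qquad V_n=\sum_{\sigma\in S_n,\ o(\sigma)\text{ odd}}o(\sigma).$$
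Throughout, $k\in\{1,2,4,8,\dots\}$ and $p$ is prime. Define
$$G_1(u)=-\log(1-u),\qquad G_k(u)=\log(1+u)-\tfrac1k\log(1-u^k)\quad(k\ge2),$$
$$h_k(v)=\log\bigl(1+G_k(e^{-v})\bigr),\qquad \alpha_k=\int_0^\infty h_k(v)\,dv,\qquad c_k=\sqrt{8\alpha_k}.$$
Define $\alpha_\infty$ and $c_\infty$ in the same way from $G_\infty(u)=\log(1+u)$. Then $c_1>c_2>c_4>\cdots$ and $c_k\to c_\infty$. Numerically $c_1\approx2.990$, $c_2\approx2.736$, $c_4\approx2.474$ and $c_\infty\approx2.378$. The proofs do not use these approximations.

### Previous results

Following Schmutz [1], Goh and Schmutz [2] proved that $\log(T_n/n!)\sim c_1s_n$. The best error term I know of is Stong's [3]:
$$\log(T_n/n!)=c_1s_n+O\bigl(\sqrt n\,\log\log n/\log n\bigr).$$
Singh [4, Theorem 1.1] proved that
$$\log(V_n/n!)\sim c_2s_n,\qquad D_n=-V_n\bigl(1+O(e^{-0.07s_n})\bigr).$$
His proof of the second statement is computer-assisted. The constant $c_\infty$ appears in [4] as a heuristic exponent.

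### New results

Let $o'(\sigma)$ be the odd part of $o(\sigma)$. Put $U_1(n)=T_n$, and for $k\ge2$ put
$$U_k(n)=\sum_{\sigma\in S_n,\ k\nmid o(\sigma)}\operatorname{sgn}(\sigma)\,o'(\sigma).$$
Thus $U_2(n)=V_n$. For $k\ge4$ the sum has terms of both signs. Let
$$P_k(t)=\sum_p h_k(pt),\qquad \Phi_k(n)=\min_{t>0}\bigl(nt+P_k(t)\bigr).$$

**Theorem A.** *Fix $k$. Then $U_k(n)>0$ for all large $n$, and*
$$\log\frac{U_k(n)}{n!}=\Phi_k(n)+\Bigl(\frac1{3\sqrt{c_k}}+o(1)\Bigr)n^{1/4}(\log n)^{3/4}.\tag{1}$$
*In particular, with $\beta_k=\int_0^\infty h_k(v)\log v\,dv$,*
$$\log\frac{U_k(n)}{n!}=c_ks_n\Bigl(1-\frac{\log\log n-\log(2\alpha_k)+2\beta_k/\alpha_k+o(1)}{2\log n}\Bigr).\tag{2}$$

**Theorem B.** *For every fixed $m\ge0$,*
$$D_n=-\sum_{j=0}^{m-1}2^jU_{2^{j+1}}(n)-(1+o(1))\,2^mU_{2^{m+1}}(n).$$

Taking $m=1$ gives the sharp form of Singh's theorem.

**Corollary C.** *We have $D_n<-V_n$ for all large $n$, and*
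$$D_n=-V_n\bigl(1+e^{-(c_2-c_4+o(1))s_n}\bigr).$$
*So $D_n=-V_n(1+O(e^{-\delta s_n}))$ holds for every $\delta<c_2-c_4\approx0.262$ and for no $\delta>c_2-c_4$.*

The proofs are unconditional and need no computer. They are asymptotic, so they do not settle the conjecture in [4] that $D_n<0$ for every $n\ge4$.

The product over primes and the assignment of prime powers to cycles come from [1, 2]. From [4] we take the separation of "free" cycles, the factors $\Gamma_p$, inclusion–exclusion over small multipliers, and the case $k=2$ of (3) below. There are three new ingredients:

- A matching problem on the primes gives the secondary term (§3).
- A zero-free sector and the equidistribution of primes replace maximum-modulus bounds (§§4–5).
- A saddle-point argument, conditional on the non-free cycles, gives lower bounds for signed sums (§7).

**Conventions.** Implied constants and the positive constants $c,C$ may depend on $k$. We let $t\to0^+$ and write
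$$L=\log(1/t),\qquad N=\frac1{tL},\qquad Y=\sqrt{L/t}.$$

## 2. Generating functions

For $k\ge2$ let $R_k(n)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\operatorname{lcm}(k,o(\sigma))$. The difference $\operatorname{lcm}(k,o)-\operatorname{lcm}(k/2,o)$ equals $ko'/2$ if $k\nmid o$, and is $0$ otherwise. Telescoping gives
$$D_n=R_k(n)-\sum_{j\in\{2,4,8,\dots,k\}}\frac j2\,U_j(n).\tag{3}$$

Put $g_k(u)=u-\sum_{2\le2^j<k}u^{2^j}/2^j$, so that $g_1=g_2=u$. We treat three cases together.

| sum | index set $\mathcal L$ | $\lambda_\ell(w)$ | $K$ |
|---|---|---|---|
| $U_1$ | positive integers | $w^\ell/\ell$ | $1$ |
| $U_k$, $k\ge2$ | odd positive integers | $g_k(w^\ell)/\ell$ | $1$ |
| $R_k$ | positive integers | $(-1)^{\ell-1}w^\ell/\ell$ | $k$ |

Let $F(s)$ be the exponential generating function of the sum, evaluated at $w=e^{-s}$. The exponential formula gives
$$F(s)=\sum_{X\subset\mathcal L\text{ finite}}\operatorname{lcm}(K,X)B_X(s),\qquad B_X=\prod_{\ell\in X}b_\ell,\quad b_\ell(s)=e^{\lambda_\ell(e^{-s})}-1.\tag{4}$$
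Here $X$ is the set of cycle lengths, or in the second row the set of their odd parts. The series converges absolutely for $\operatorname{Re}s>0$, because $|b_\ell(s)|\ll e^{-\ell\operatorname{Re}s}/\ell$ and $\operatorname{lcm}X\le\prod_{\ell\in X}\ell$.

In the cases $U_k$ we have $\sum_{\ell\in\mathcal L}\lambda_\ell=G_k$. On the closed unit disc, $\operatorname{Re}(g_k(u)/u)\ge1/k$ and $|\lambda_\ell|\le2$. Also $(e^\lambda-1)/\lambda$ has no zero for $|\lambda|\le2$. Hence
$$b_\ell(s)=\ell^{-1}e^{-\ell s+\chi_\ell(s)}\qquad(\operatorname{Re}s>0),\tag{5}$$
where the $\chi_\ell$ are analytic, uniformly bounded, and real for real $s$. In particular, for $U_k$ every term of (4) is positive at real $s$.

## 3. The real axis

**Lemma 1.** *Fix $C_0$ and let $0\le a_\ell\le C_0e^{-\ell t}$ for all $\ell\ge1$. Put*
$$Z=\sum_{X\text{ finite}}\operatorname{lcm}(X)\prod_{\ell\in X}\frac{a_\ell}{\ell},\qquad \Pi=\sum_p\log\Bigl(1+\sum_{j\ge1}\frac{a_{jp}}j\Bigr).$$
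*Then, uniformly in $(a_\ell)$, we have $\log Z\le\Pi+(\frac13+o(1))Y$. If also $a_\ell\ge C_0^{-1}e^{-\ell t}$ for odd $\ell$, then $\log Z=\Pi+(\frac13+o(1))Y$.*

*Proof.* Let $y=2Y$. Then $\pi(y)\sim4Y/L$, so $L^{\pi(y)}=e^{o(Y)}$.

*Upper bound.* The integers $\ell>y^2$ increase $Z$ by a factor at most $\prod_{\ell>y^2}(1+a_\ell)=1+o(1)$, so we discard them. The primes $p\le Y/L$ then contribute at most $y^{2\pi(Y/L)}=e^{o(Y)}$ to $\operatorname{lcm}X$.

For each larger prime dividing $\operatorname{lcm}X$, assign its exact power in $\operatorname{lcm}X$ to one element of $X$ divisible by that power. Since $y^2<(Y/L)^3$, the product $m$ assigned to an element is $1$, $p$, $p^2$, or a product $pq$ of two distinct primes. An element $jm$ then has weight $a_{jm}/j$, and $\sum_{j\le y^2}a_{jm}/j\le CLe^{-mt}$.

Sum over the four types separately. The first three give at most
$$\prod_\ell(1+a_\ell/\ell)\cdot e^{\Pi}\cdot(1+CL)^{\pi(y)}=e^{\Pi+o(Y)}.$$
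The fourth gives at most
$$\sum_{\mathcal M}\prod_{\{p,q\}\in\mathcal M}CLe^{-tpq},\tag{6}$$
where $\mathcal M$ runs over families of disjoint pairs of primes with $pq\le y^2$. There are at most $y^2$ possible pairs, and $|\mathcal M|\le\pi(y)$.

Let $\omega(a)=\frac12\max(1-a,0)^2$. For $a,b\ge0$ we have
$$ab+\omega(a)+\omega(b)\ge\tfrac12.$$
For $a,b\le1$ the difference of the two sides is $\frac12(a+b-1)^2$. The other cases follow by monotonicity. Hence
$$e^{-tpq}\le t^{1/2}e^{L\omega(p/Y)+L\omega(q/Y)}.$$
By the prime number theorem, $L\sum_p\omega(p/Y)\sim2Y\int_0^1\omega=Y/3$. Also $CLt^{1/2}y^2\le L^3\pi(y)$ for small $t$. So (6) is at most
$$e^{Y/3+o(Y)}\sum_{m\le\pi(y)}\frac{(L^3\pi(y))^m}{m!}\le e^{Y/3+o(Y)}(eL^3)^{\pi(y)}=e^{Y/3+o(Y)}.$$

*Lower bound.* Build $X$ as follows. For each $p>y$ take at most one multiple $jp\le y^2$. Also take the products $pq$ from a family of disjoint pairs of odd primes $p,q\le Y$. Distinct choices give distinct sets, and every prime used divides $\operatorname{lcm}X$. The first choice contributes the factor
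$$\prod_{p>y}\Bigl(1+\sum_{j\le y^2/p}\frac{a_{jp}}j\Bigr)=e^{\Pi-o(Y)}.$$
Indeed, the primes $p\le y$ contribute $O(\pi(y)\log L)$ to $\Pi$, and the terms with $jp>y^2$ contribute $o(1)$.

For the second choice, fix an integer $B$. Divide the first $2Bb$ odd primes into $2B$ consecutive blocks of size $b=\lfloor(\pi(Y)-1)/(2B)\rfloor\sim Y/(BL)$. The primes in block $j$ are at most $(j/(2B)+o(1))Y$. Match block $j$ with block $2B+1-j$ in all possible ways. The logarithm of the total weight is at least
$$B\log b!-O(Bb)-(1+o(1))\,bL\sum_{j=1}^B\frac{j(2B+1-j)}{4B^2}=\Bigl(\frac12-\frac{(B+1)(2B+1)}{12B^2}+o(1)\Bigr)Y.$$
Let $B\to\infty$. ∎

In the case $U_k$, take $a_\ell=\ell b_\ell(t)$ for $\ell\in\mathcal L$ and $a_\ell=0$ otherwise. Both hypotheses hold by (5). For odd $p$ and $j\in\mathcal L$,
$$a_{jp}/j=\lambda_j(e^{-pt})+O\bigl(e^{-pt}/(j^2p)\bigr).\tag{7}$$
So $\Pi=P_k(t)+O(L)$, and
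$$\log F(t)=P_k(t)+\bigl(\tfrac13+o(1)\bigr)Y.\tag{8}$$

## 4. Sums over primes

Call a continuous function $f$ on $(0,\infty)$ *tame* if $|f(v)|\ll G_1(e^{-v})$. By Chebyshev's bound, the primes with $pt\notin[\eta,1/\eta]$ contribute to $\sum_p|f(pt)|$ an arbitrarily small multiple of $N$ when $\eta$ is small. So the prime number theorem gives
$$\sum_pf(pt)=\Bigl(\int_0^\infty f+o(1)\Bigr)N.\tag{9}$$
This is uniform over uniformly tame families that are equicontinuous on compact sets.

**Lemma 2.** *Let $t\to0$ along a sequence, and let $t\le|\theta|\le\pi$. After passing to a subsequence, there are real numbers $\tau,\rho_1,\rho_2,\dots$ such that, for every tame $f$ and every $m\ge1$,*
$$\sum_pf(pt)\cos(mp\theta)=\Bigl(\rho_m\int_0^\infty f(v)\cos(m\tau v)\,dv+o(1)\Bigr)N.$$
*Either all $\rho_m$ vanish, or for some integer $q\ge1$,*
$$\rho_m=\frac1{\varphi(q)}\sum_{a\bmod q,\ (a,q)=1}\cos\frac{2\pi ma}q,\qquad\text{so that}\quad\rho_1=\frac{\mu(q)}{\varphi(q)}.$$
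*If $q=1$, then $|\tau|\ge1$.*

*Proof.* Suppose that $(\theta-2\pi a/q)/t$ has a finite limit point $\tau$ for some reduced fraction $a/q$. Then the claim follows from the prime number theorem in progressions modulo $q$. If $q=1$, then $a=0$ and $|\tau|\ge1$.

Otherwise we show that $\rho_m=0$ works. By approximation with step functions, it suffices to prove that $S=\sum_{p\le x}e^{imp\theta}\log p$ is $o(x)$ for $x=v/t$ with $v$ fixed. By Dirichlet's theorem write $m\theta/2\pi=a/q+\beta$, with $(a,q)=1$, $q\le x/\log^{10}x$ and $|\beta|\le\log^{10}x/(qx)$.

Vinogradov's estimate [5, Theorem 3.1] gives
$$S\ll\bigl(xq^{-1/2}+x^{4/5}+(xq)^{1/2}\bigr)\log^4x,$$
which is $o(x)$ if $q>\log^{10}x$. For smaller $q$, the Siegel–Walfisz theorem [5, Lemma 3.1] gives
$$S=\frac{\mu(q)}{\varphi(q)}\sum_{j\le x}e^{2\pi ij\beta}+o(x).$$
This is $o(x)$ unless $q$ and $x\beta$ are bounded along a subsequence, which we have excluded. ∎

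Let $\mathcal H$ be the family of functions $H(u)=\sum_{m\in\mathcal A}g_j(u^m)/m$, where $j$ is any power of two and $\mathcal A$ is any set of positive integers. It contains every $G_k$. Its members satisfy $|H(u)|\le2G_1(|u|)$ and are non-negative on $(0,1)$. Put
$$\alpha(H)=\int_0^\infty\log(1+H(e^{-v}))\,dv,\qquad\Omega=\{\zeta:\tfrac12\le\operatorname{Re}\zeta\le2,\ |\operatorname{Im}\zeta|\le\tfrac54\operatorname{Re}\zeta\}.$$

**Lemma 3.** *If $H\in\mathcal H$, $\operatorname{Re}s>0$ and $|\operatorname{Im}s|\le\frac54\operatorname{Re}s$, then $\operatorname{Re}(1+H(e^{-s}))\ge\frac1{10}$. Uniformly for $H\in\mathcal H$ and $s\in t\Omega$,*
$$\sum_p\log(1+H(e^{-ps}))=\bigl(\alpha(H)\,t/s+o(1)\bigr)N.$$

*Proof.* Write $s=x(1+i\tau)$ and $\phi(v)=e^{-v}\cos\tau v$. For $0<v\le1$ and $v'\ge v$ we have $\phi(v)\ge\max(\phi(v'),0)$. Indeed, $\phi(v')$ decreases while $|\tau|v'\le\pi/2$ and is non-positive for $\pi/2\le|\tau|v'\le3\pi/2$. Beyond that it is at most $e^{-6\pi/5}<e^{-1}\cos\frac54\le\phi(v)$.

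Hence $\operatorname{Re}g_j(e^{-ms})\ge0$ when $mx\le1$. When $mx>1$ we have $|g_j(e^{-ms})|\le1.2e^{-mx}$. Moreover
$$\sum_{m>1/x}\frac{e^{-mx}}m\le\frac1e+\int_1^\infty\frac{e^{-v}}v\,dv\le\frac2e.$$
Since $2.4/e<0.9$, the first claim follows.

For $\zeta\in\Omega$ the functions $v\mapsto\log(1+H(e^{-v\zeta}))$ are therefore uniformly tame and locally equicontinuous. Rotating the ray of integration shows that their integrals are $\alpha(H)/\zeta$. Apply (9). ∎

We will also use the following consequence of Cauchy's estimates. If $f$ is analytic on $t\Omega$, real on the real axis, and bounded by $M_0$, then
$$\operatorname{Re}f(t+i\tau t)-f(t)=O(M_0\tau^2)\qquad(|\tau|\le1).\tag{10}$$

## 5. Signed products away from the real axis

Put $\Theta_d(u)=\sum_{j\mid d}(-1)^{j-1}u^j/j$.

**Lemma 4.** *(a) We have $\alpha_\infty>0.704$.*

*(b) For all sufficiently small $t$, all even $d$ and all $t\le|\theta|\le\pi$,*
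$$\sum_p\log\max\bigl(|1+\Theta_d(e^{-p(t+i\theta)})|,\tfrac12\bigr)\le0.7N.$$

*Proof.* (a) A substitution gives $\alpha_\infty=\int_0^{\log2}\frac{\log(1+v)}{1-e^{-v}}\,dv$. On this range,
$$\log(1+v)=2\operatorname{artanh}\frac v{2+v}\ge\frac{2v}{2+v}\Bigl(1+\frac{v^2}{22}\Bigr),$$
$$\frac1{1-e^{-v}}\ge\frac1v+\frac12+\frac v{13}\ge\frac{2+v}{2v}\Bigl(1+\frac{v^2}{18}\Bigr).$$
So the integrand is at least $1+v^2/10$, and $\alpha_\infty\ge\log2+(\log2)^3/30>0.704$.

(b) Suppose the bound fails along a sequence of triples $(t,\theta,d)$ with $t\to0$. Pass to a subsequence on which Lemma 2 applies and $\gcd(d,12)$ is constant. Let $\eta=1$ if $3\mid d$ and $\eta=0$ otherwise. For $u=re^{i\phi}$ put
$$W=1+u-\frac{u^2}2+\frac{\eta u^3}3,\qquad\Delta=\sum_{j\ge4}\frac{r^j}j,\qquad\kappa=1-\frac r2.$$
Then $|1+\Theta_d(u)|\le|W|+\Delta$. Using $\log x\le-\log\kappa+\kappa x-1$ and $2\kappa|W|\le1+\kappa^2|W|^2$, we get
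$$\log|1+\Theta_d(u)|\le\Lambda(u):=-\log\kappa+\kappa\Delta+\tfrac12(\kappa^2|W|^2-1).$$
Also $\Lambda\ge-\frac12>\log\frac12$. It therefore suffices to show that $Q=\lim N^{-1}\sum_p\Lambda(e^{-p(t+i\theta)})$ is less than $0.7$. We have
$$|W|^2=1+r^2+\tfrac{r^4}4+\tfrac{\eta r^6}9+\bigl(2r-r^3-\tfrac{\eta r^5}3\bigr)\cos\phi-\bigl(r^2-\tfrac{2\eta r^4}3\bigr)\cos2\phi+\tfrac{2\eta r^3}3\cos3\phi.$$
With $r=e^{-v}$, define
$$\delta_j=\int_0^\infty\kappa\,\frac{r^j}j\,dv=\frac1{j^2}-\frac1{2j(j+1)},$$
$$\nu_j(\tau)=\int_0^\infty\kappa^2r^j\cos(\tau v)\,dv=\frac j{j^2+\tau^2}-\frac{j+1}{(j+1)^2+\tau^2}+\frac{(j+2)/4}{(j+2)^2+\tau^2}.$$
For $j=1,2,3,4,5,6,8$ the values $\nu_j(0)$ are $\frac7{12},\frac{11}{48},\frac2{15},\frac{11}{120},\frac{29}{420},\frac{37}{672},\frac7{180}$.

By (9) and Lemma 2, $Q=Q_0+Q_1+Q_2+Q_3$, where
$$\begin{aligned}
Q_0&=\operatorname{Li}_2(\tfrac12)+\sum_{j\ge4}\delta_j+\tfrac12\bigl(-\tfrac78+\nu_2(0)+\tfrac14\nu_4(0)+\tfrac\eta9\nu_6(0)\bigr),\\
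Q_1&=\rho_1\bigl(\nu_1(\tau)-\tfrac12\nu_3(\tau)-\tfrac\eta6\nu_5(\tau)\bigr),\\
Q_2&=-\rho_2\bigl(\tfrac12\nu_2(2\tau)-\tfrac\eta3\nu_4(2\tau)\bigr),\qquad Q_3=\tfrac\eta3\rho_3\,\nu_3(3\tau).
\end{aligned}$$
Here $\operatorname{Li}_2(\frac12)=\frac{\pi^2}{12}-\frac12\log^22<0.58225$ and $\sum_{j\ge4}\delta_j=\frac{\pi^2}6-\frac{49}{36}-\frac18<0.15883$. The coefficients of $\rho_1,-\rho_2,\rho_3$ are cosine transforms of non-negative functions, so their moduli are largest at $\tau=0$. This gives the following upper bounds.

| | $Q_0$ | $\lvert Q_1\rvert$ | $\lvert Q_2\rvert$ | $\lvert Q_3\rvert$ |
|---|---|---|---|---|
| $\eta=0$ | $0.4297$ | $0.5167\lvert\rho_1\rvert$ | $0.1146\lvert\rho_2\rvert$ | $0$ |
| $\eta=1$ | $0.4327$ | $0.5052\lvert\rho_1\rvert$ | $0.0841\lvert\rho_2\rvert$ | $0.0445$ |

In particular $Q_0+Q_2+Q_3\le0.5613$.

We need two more facts. First, $\nu_j\ge0$ for $j\ge2$, because $(e^{-|v|}-\frac12e^{-2|v|})^2e^{-(j-2)|v|}$ is a product of positive definite functions. Second,
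$$\nu_1(\tau)=\frac{2-\tau^2}{(1+\tau^2)(4+\tau^2)}+\frac{3/4}{9+\tau^2}.$$
The first fraction exceeds $-1/17$, since $(\tau^2-6)^2+2>0$. It decreases in $\tau^2$ as long as it is positive. Hence $\nu_1\ge-1/17$ always, $\nu_1\le0.175$ for $|\tau|\ge1$, and $\nu_1\le0.411$ for $|\tau|\ge\frac12$.

Since $\rho_1>\frac14$ forces $q\in\{1,6\}$, the following cases are exhaustive.

*Case 1: $0\le\rho_1\le\frac14$.* Then $Q\le0.5613+0.1292<0.7$.

*Case 2: $\rho_1<0$.* Then $Q_1\le\frac1{17}+\frac12\nu_3(0)+\frac16\nu_5(0)<0.1371$, so $Q<0.7$.

*Case 3: $q=1$.* All $\rho_m$ equal $1$, and $|\tau|\ge1$. So
$$Q\le0.4327+0.175+\tfrac13\nu_4(0)+0.0445<0.69.$$

*Case 4: $q=6$ and $\eta=1$.* For $q=6$ we have $(\rho_1,\rho_2,\rho_3,\rho_4)=(\frac12,-\frac12,-1,-\frac12)$. Thus $Q_2\le0.0421$ and $Q_3\le0$. If $|\tau|\ge\frac12$, then $Q\le0.4327+0.2055+0.0421<0.69$. Otherwise $x=9\tau^2\le2.25$, and
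$$\nu_3(3\tau)=\frac{480+18.25x+0.25x^2}{(9+x)(16+x)(25+x)}\ge\frac{480}{5595}.$$
Then $Q_3\le-0.0285$, and $Q\le0.4327+0.2526+0.0421-0.0285=0.6989$.

*Case 5: $q=6$ and $\eta=0$.* The table gives $Q\le0.7454$, and we improve the majorant $\Lambda$. Since $3\nmid d$, we may delete the terms $j=6,9,12,\dots$ from $\Delta$. As $\delta_j=\frac1{2j^2}+\frac1{2j^2(j+1)}$, this saves at least
$$\frac{\pi^2/6-1}{18}+\frac1{504}+\frac1{1620}+\frac1{3744}>0.0386.$$
We also delete the term $j=4$, which saves $\delta_4=0.0375$. If $4\mid d$ we compensate by adding $-u^4/4$ to $W$. This changes $|W|^2$ by
$$\tfrac1{16}r^8-\tfrac12r^4\cos4\phi-\tfrac12r^5\cos3\phi+\tfrac14r^6\cos2\phi.$$
The last term contributes a non-positive amount. So the cost is at most $\frac12\bigl(\frac1{16}\nu_8(0)+\frac14\nu_4(0)+\frac12\nu_5(0)\bigr)<0.03$. For the new majorant,
$$Q\le0.7454-0.0386-0.0375+0.03=0.6993.$$

Every case gives a contradiction. ∎

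## 6. Separating the free cycles

Put $z=t^{-9/10}$, $J=t^{-1/5}$ and $M=\operatorname{lcm}\{j\in\mathcal L:j\le J\}=e^{O(J)}$. For small $t$ we have $K\mid M$. Call $\ell\in\mathcal L$ *free* if $\ell=jp$ with $j\mid M$ and $p>z$. This representation is unique, and $\lambda_{jp}(w)=\lambda_j(w^p)/p$.

From now on $X$ denotes a finite set of non-free elements of $\mathcal L$. Let $\mathcal P(X)$ be the set of primes $p>z$ dividing an element of $X$, and put $\|X\|=|X|+L|\mathcal P(X)|$. For $d\mid M$ define
$$H_d=\sum_{j\mid d}\lambda_j\in\mathcal H,\qquad\Gamma_{p,d}(s)=1+p\bigl(e^{H_d(e^{-ps})/p}-1\bigr),$$
$$E_{X,d}(s)=\prod_{p\in\mathcal P(X)}e^{H_d(e^{-ps})/p}\prod_{p>z,\ p\notin\mathcal P(X)}\Gamma_{p,d}(s),\qquad\gamma_{X,d}=\sum_{m\mid M/d}\mu(m)\operatorname{lcm}(K,dm,X).$$

Adjoin to $X$ a set of free elements $jp$, and let $j^*$ be the least common multiple of their multipliers $j$. The weight in (4) is then $\operatorname{lcm}(K,j^*,X)$ times the product of those primes $p$ used that lie outside $\mathcal P(X)$. By Möbius inversion, $\operatorname{lcm}(K,j^*,X)=\sum_{j^*\mid d\mid M}\gamma_{X,d}$. Summing over the free elements gives
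$$F(s)=\sum_Xf_X(s),\qquad f_X(s)=B_X(s)\sum_{d\mid M}\gamma_{X,d}E_{X,d}(s).\tag{11}$$
Here $f_X$ is the sum of the terms of (4) with non-free part $X$. The coefficients have three properties.

- $\sum_d|\gamma_{X,d}|\le M^3\operatorname{lcm}X$.
- $\gamma_{X,d}=0$ unless $K\mid d$. To see this, pair each odd $m$ with $2m$.
- If $M\mid\operatorname{lcm}X$, then only $d=M$ survives, and $f_X=\operatorname{lcm}(X)B_XE_{X,M}$.

For $\operatorname{Re}s\ge t/2$ and $p>z$ we have $H_d(e^{-ps})\ll Le^{-pt/2}$. Hence
$$\Gamma_{p,d}(s)=1+H_d(e^{-ps})+O(L^2e^{-pt/2}/p).\tag{12}$$
These errors are uniformly $o(1)$, and their sum is $O(L^3)$. So Lemma 3 shows that $E_{X,d}$ has an analytic logarithm on $t\Omega$. Uniformly in $X$ and $d$,
$$\log E_{X,d}(s)=\bigl(\alpha(H_d)\,t/s+o(1)\bigr)N+O(\|X\|)\qquad(s\in t\Omega).\tag{13}$$

In the cases $U_k$ put $E=E_{\emptyset,M}$. On $(0,1)$ we have $r/k\le H_d(r)\le H_M(r)$ and $0\le G_k(r)-H_M(r)\le\sum_{j>J}r^j$. Hence $\alpha(H_d)\gg1$ and $\alpha(H_M)\to\alpha_k$. Since $zJt=t^{-1/10}$, we also get
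$$E_{X,d}(t)\le E_{X,M}(t)\le E(t)\le F(t),\qquad\log E(t)=\sum_{p>z}h_k(pt)+O(L^3).\tag{14}$$

**Lemma 5.** *Let $s=t(1+i\tau)$ with $|\tau|\le\pi/t$. In the cases $U_k$,*
$$|B_X(s)E_{X,d}(s)|\le B_X(t)E_{X,M}(t)\exp\bigl(\min(\tau^2,1)(C\|X\|-cN)\bigr).$$
*In the case $R_k$, if $k\mid d$, then $\log|E_{X,d}(s)|\le(\alpha_{2k}+o(1))N+C\|X\|$.*

*Proof.* Consider $U_k$ first. By (5) and (10), $|B_X(s)|\le B_X(t)e^{C\min(\tau^2,1)|X|}$. For $|\tau|\le1$, apply (10) to the error term in (13). This gives
$$\log\frac{|E_{X,d}(s)|}{E_{X,d}(t)}=-\alpha(H_d)N\frac{\tau^2}{1+\tau^2}+\tau^2\bigl(o(N)+O(\|X\|)\bigr),$$
which suffices.

Let $|\tau|\ge1$ and $k\ge4$. Then $H_d=\Theta_{dk/2}$ and $dk/2$ is even. Removing a prime from the sum in Lemma 4(b) increases it by at most $\log2$. Together with (12), this gives
$$\log|E_{X,d}(s)|\le(0.7+o(1))N+C\|X\|.\tag{15}$$
Compare this with (13) for $E_{X,M}(t)$, using $\alpha_k>0.704$.

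Let $|\tau|\ge1$ and $k\le2$. Then $H_d$ has non-negative coefficients. So does $\Gamma_{p,d}$ as a power series in $u=e^{-ps}$, and this series begins $1+u$. With $\theta=\tau t$,
$$\Gamma_{p,d}(t)-|\Gamma_{p,d}(s)|\ge1+|u|-|1+u|\ge\tfrac12e^{-pt}(1-\cos p\theta).$$
Fix a non-zero continuous $f\ge0$ supported in $[1,2]$. It follows that
$$\log\frac{|E_{X,d}(s)|}{E_{X,d}(t)}\le-c\sum_pf(pt)(1-\cos p\theta)+C\|X\|.$$
The sum is $\gg N$ uniformly in $\theta$, because every limit $\int f(v)(1-\rho_1\cos\tau' v)\,dv$ allowed by Lemma 2 is positive.

Finally consider $R_k$. Here $H_d=\Theta_d$. Since $k\mid d$, we have $0\le H_d\le G_{2k}$ on $(0,1)$, so $\alpha(H_d)\le\alpha_{2k}$. Use (13) for $|\tau|\le1$. For $|\tau|\ge1$, (15) holds with the same proof. ∎

**Lemma 6.** *For every fixed $C$,*
$$\sum_X\operatorname{lcm}(X)\,e^{C\|X\|}\prod_{\ell\in X}\frac{e^{-\ell t}}\ell\le e^{O(z)}.$$

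*Proof.* A non-free $\ell\le zJ$ has no prime factor above $z$. So the least common multiple of all such $\ell$ is at most $(zJ)^{\pi(z)}=e^{O(z)}$. Their remaining contribution is at most $\prod_\ell(1+e^{C-\ell t}/\ell)=e^{O(L)}$.

An element $\ell>zJ$ multiplies the least common multiple by at most $\ell$ and adds at most $1+2\log\ell$ to $\|X\|$. These elements contribute at most $\prod_{\ell>zJ}(1+e^C\ell^{2C}e^{-\ell t})=1+o(1)$. ∎

In the case $R_k$, equation (11) and Lemmas 5 and 6 give $\log|F(s)|\le(\alpha_{2k}+o(1))N$ on $\operatorname{Re}s=t$. Cauchy's inequality with $t=\sqrt{2\alpha_{2k}/(n\log n)}$ yields
$$|R_k(n)|\le n!\,e^{(c_{2k}+o(1))s_n}.\tag{16}$$

We now consider only the cases $U_k$. Call $X$ *good* if $\|X\|\le t^{-0.95}$ and $M\mid\operatorname{lcm}X$. Put $\epsilon=\exp(-t^{-0.55})$.

**Lemma 7.** *On $\operatorname{Re}s=t$ we have $\sum_{X\text{ not good}}|f_X(s)|\ll\epsilon F(t)$.*

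*Proof.* By Lemma 5, (14), and Lemma 6 with a larger constant $C$, the sets with $\|X\|>t^{-0.95}$ contribute at most $F(t)\exp(O(z)-t^{-0.95})$.

For every other $X$, Lemma 5 gives $|f_X(s)|\le M^3E(t)\operatorname{lcm}(X)B_X(t)$. If such an $X$ is not good, some prime power $q\le J$ in $\mathcal L$ divides no element of $X$. Fix $q$. Apply Lemma 1 with $a_\ell=\ell b_\ell(t)$ for non-free $\ell\in\mathcal L$ not divisible by $q$, and $a_\ell=0$ otherwise.

The primes $p>z$ contribute $o(1)$ to $\Pi$, since only multipliers $j>J$ occur for them. For odd $p\le t^{-4/5}$, the missing multiplier $j=q$ removes the term $\lambda_q(e^{-pt})\gg1/J$ from $G_k(e^{-pt})\ll L$. By (7),
$$\Pi\le\sum_{p\le z}h_k(pt)-ct^{-3/5}L^{-2}+O(L).$$
Sum over $q$ and use (8) and (14). The total is at most $JM^3F(t)\exp(O(Y)-ct^{-3/5}L^{-2})\ll\epsilon F(t)$. ∎

## 7. Proofs of the theorems

### Proof of Theorem A

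Lemma 3 and Cauchy's estimates give $P_k(t)\sim\alpha_kN$ and $P_k'(t)\sim-\alpha_kN/t$. They also give $P_k''\ll N/t^2$ on $[3t/4,5t/4]$.

Let $t=t(n)$ attain the minimum $\Phi_k(n)$. Then $nt\le\Phi_k(n)=O(\sqrt n)$, so $t\to0$. The equation $n=-P_k'(t)$ now gives
$$t\sim\sqrt{\frac{2\alpha_k}{n\log n}},\qquad Y\sim c_k^{-1/2}n^{1/4}(\log n)^{3/4}.\tag{17}$$
By (8), formula (1) will follow from
$$U_k(n)/n!=e^{nt}F(t)\,e^{o(Y)}.\tag{18}$$

By Cauchy's formula and Lemma 7,
$$\frac{U_k(n)}{n!}=\sum_{X\text{ good}}I_X+O\bigl(\epsilon e^{nt}F(t)\bigr),\qquad I_X=\frac1{2\pi i}\int_{t-i\pi}^{t+i\pi}e^{ns}f_X(s)\,ds.\tag{19}$$
Each $I_X$ is real. For good $X$, Lemma 5 gives
$$|f_X(t+i\tau t)|\le f_X(t)\,e^{-cN\min(\tau^2,1)}\qquad(|\tau|\le\pi/t).\tag{20}$$
Hence $|I_X|\le e^{nt}f_X(t)$, which proves the upper bound in (18). For the lower bound we show that $I_X$ is positive outside a family of negligible weight.

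*Step 1: the phase.* For good $X$ put $\psi_X(s)=ns+\log f_X(s)$. By (5) and (13), on $t\Omega$ this is an affine function of $s$ plus $(\alpha_kt/s+o(1))N$. So, uniformly in $X$ and for $|s-t|\le t/4$,
$$\psi_X''(s)=(2\alpha_k+o(1))\frac{Nt}{s^3},\qquad\operatorname{Re}\psi_X''(s)\gg\frac N{t^2},\qquad\psi_X'''(s)\ll\frac N{t^3}.\tag{21}$$
Put $\xi_X=t\psi_X'(t)/N$ and $w_X=f_X(t)/F(t)$. By Lemma 7, the weights $w_X$ of the good sets sum to $1-O(\epsilon)$.

*Step 2: concentration of $\xi_X$.* Let $t'=(1+x)t$ with $|x|\le1/4$. Since $\psi_X$ is convex and all terms of (4) are positive at $t'$,
$$\sum_{X\text{ good}}w_Xe^{x\xi_XN}\le\frac{e^{nt'}F(t')}{e^{nt}F(t)}\le\exp\bigl(Cx^2N+o(Y)\bigr).$$
The second inequality uses (8), $n+P_k'(t)=0$, the bound on $P_k''$, and $|x|Y\le x^2N+L^2$. Taking $x=\pm\xi/(2C)$ gives, for $0<\xi=o(1)$,
$$\sum_{X\text{ good},\ |\xi_X|>\xi}w_X\le2\exp\bigl(-c\xi^2N+o(Y)\bigr).\tag{22}$$
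In particular, the sets with $|\xi_X|>t^{1/5}$ can be absorbed in the error term of (19).

*Step 3: a saddle point for each remaining set.* Let $X$ be good with $|\xi_X|\le t^{1/5}$. By (21) there is a real $t_X=t(1+O(|\xi_X|))$ with $\psi_X'(t_X)=0$, and
$$\psi_X(t_X)\ge\psi_X(t)-C\xi_X^2N=\psi_X(t)-o(N).$$
By (20), the part of $I_X$ with $|\operatorname{Im}s|\ge t/10$ is $O(e^{\psi_X(t)-cN})$. Move the rest of the contour to $\operatorname{Re}s=t_X$. The two horizontal segments obey a bound of the same form, because they have length $o(t)$ and $\psi_X'\ll N/t$ on them.

On the new vertical segment, (21) gives $\operatorname{Re}\psi_X(t_X+iy)\le\psi_X(t_X)-cNy^2/t^2$. For $|y|\le tN^{-2/5}$ it also gives
$$\psi_X(t_X+iy)=\psi_X(t_X)-\tfrac12\psi_X''(t_X)y^2+O(N^{-1/5}).$$
Therefore, uniformly in $X$,
$$I_X=(1+o(1))\frac{e^{\psi_X(t_X)}}{\sqrt{2\pi\psi_X''(t_X)}}\ge t^2e^{-C\xi_X^2N}\,w_X\,e^{nt}F(t)>0.$$

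*Step 4: summation.* Fix $\eta>0$ and take $\xi=\sqrt{\eta Y/N}$, which is less than $t^{1/5}$ for small $t$. By (22), the good sets with $|\xi_X|\le\xi$ have total weight $1-o(1)$. Keeping only these sets among the positive terms, we obtain
$$\frac{U_k(n)}{n!}\ge e^{nt}F(t)\Bigl(\tfrac12t^2e^{-C\eta Y}-O(\epsilon)\Bigr).$$
Since $Y=o(t^{-0.55})$ and $\eta$ is arbitrary, this proves positivity, (18) and (1).

For (2), note that $|h_k'(v)|\le1/(e^v-1)$. Partial summation with $\pi(x)=\operatorname{li}(x)+O(x/\log^3x)$ gives
$$P_k(t)=\int_2^\infty\frac{h_k(xt)}{\log x}\,dx+O\Bigl(\frac1{tL^3}\Bigr)=\frac1{tL}\Bigl(\alpha_k-\frac{\beta_k}L+O(L^{-2})\Bigr).$$
For any $t$ satisfying (17) we have $L=L_0+o(1)$, where $L_0=\frac12(\log n+\log\log n-\log(2\alpha_k))$. Hence
$$\Phi_k(n)=2\sqrt{\frac n{L_0}\Bigl(\alpha_k-\frac{\beta_k}{L_0}\Bigr)}\,\Bigl(1+o\Bigl(\frac1{\log n}\Bigr)\Bigr).$$
Expanding the square root gives (2). ∎

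### Proof of Theorem B and Corollary C

Take $k=2^{m+1}$ in (3). By (16), Theorem A and $c_{2k}<c_k$, we have $R_k(n)=o(U_k(n))$. This proves Theorem B.

For $m=1$ it gives $D_n=-V_n-(2+o(1))U_4(n)$. By Theorem A, $U_4(n)/V_n=e^{-(c_2-c_4+o(1))s_n}$. This proves Corollary C. ∎

**Remark.** The value $c_2-c_4\approx0.262$ comes from numerical quadrature. For a rigorous lower bound, integrate
$$\log(1+G_4(r))\le\log(1+r)+\frac{G_4(r)-r}{1+r}$$
against $dr/r$. Using $1/(1+r)\le1-r/2$ on the term $-\frac14\log(1-r^4)$, we get
$$\alpha_4\le\frac{\pi^2}6-\frac{\log^22}2-\log2+\sum_{4\mid j}\delta_j<0.774,$$
since $\delta_j\le0.6/j^2$ for $j\ge4$. So $c_4<2.489$. With the certified bound $c_2\ge2.7359$ from [4], this gives $c_2-c_4>0.246$.
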